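# Stoll's theorem in every codimension on Kähler manifolds with nonnegative bisectional curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be a complete, simply connected Kähler manifold with nonnegative holomorphic bisectional curvature. We prove that an analytic subvariety of $M$, of any codimension, has finite Lelong number at infinity if and only if it is cut out by holomorphic functions of polynomial growth. This answers a question of L. Ni, who considered divisors. No upper curvature bound and no volume growth condition is assumed. The main step is a splitting theorem: a closed positive current of any bidegree with finite Lelong number at infinity is pulled back from the de Rham factors of Euclidean volume growth. The proof combines a first main theorem, derived from the matrix Li-Yau-Hamilton estimate, with a concentration of Monge-Ampère mass. We also obtain a sharp Bézout inequality.

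## §0 Introduction

Stoll [St] proved that an analytic subset of $\mathbb C^m$ of pure dimension $s$ is algebraic exactly when its area in the ball of radius $r$ is $O(r^{2s})$. Griffiths and King [GK] extended this to affine varieties. In [N2], Ni used the matrix Li-Yau-Hamilton estimate of [CN] to prove a monotonicity formula for subvarieties of Kähler manifolds with nonnegative bisectional curvature. He identified the growth condition that replaces Stoll's, treated divisors, and asked for the result in higher codimension [N2, Remark 4.2]. In this paper we answer his question.

Throughout, $M$ is a complete connected Kähler manifold of complex dimension $m$ with nonnegative holomorphic bisectional curvature. Fix $o\in M$ and let $V(r)$ be the volume of $B(o,r)$. We say that an analytic subset $X$ of pure codimension $p$ has *finite density* if
$$\operatorname{Area}(X\cap B(o,r))\le C\,\frac{V(r)}{r^{2p}}\qquad\text{for all } r\ge1. \tag{0.1}$$
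This is the finiteness of Ni's Lelong number at infinity. The same definition applies to closed positive $(p,p)$-currents, with mass in place of area. Our main result is the following (Theorem 4.1).

*If $M$ is simply connected, then $X$ has finite density if and only if it is the common zero set of finitely many holomorphic functions of polynomial growth. For general $M$, the set $X$ has finite density if and only if its preimage in the universal cover is such a zero set.*

A divisor has a potential, to which the heat equation can be applied. For $p\ge2$ there is no such function to start from, and $M$ may have no nonconstant holomorphic function of polynomial growth at all. On $\mathbb C^m$, Skoda [Sk] builds a potential by convolution. On a manifold one could try to deform the current by the heat flow on $(p,p)$-forms, but the positivity results for that flow require a stronger curvature condition [NN]. We show instead that (0.1) forces the relevant part of $M$ to have *Euclidean volume growth*, meaning $V(r)\ge cr^{2m}$ (Theorem 3.1).

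*Let $M$ be simply connected. Write $M=M_e\times M_c$, where $M_e$ is the product of the de Rham factors of Euclidean volume growth, the flat factor included. Then every closed positive current of finite density on $M$ is pulled back from $M_e$.*

Thus, if $M$ is simply connected and its bisectional curvature is positive at one point, a single proper subvariety satisfying (0.1) forces Euclidean volume growth. For the divisor of a function of polynomial growth, this is a theorem of G. Liu [L1], conjectured by Ni [N1]. Our proof is different and uses no holomorphic functions. On $M_e$, Liu's embedding theorem [L2, L3] then lets us appeal to the classical theorem of Stoll.

The converse half of the main result follows from a Bézout inequality, which holds on every $M$ (Theorem 1.2). Let $\nu(X)$ be the density at infinity defined in §1. On $\mathbb C^m$ it is the degree.

*If $X$ is irreducible, and $f$ is holomorphic of growth order at most $d$ and not identically zero on $X$, then $\nu(X\cdot Z(f))\le d\,\nu(X)$.*

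The splitting theorem is proved by comparing a lower and an upper bound for one intersection number. Suppose that $M$ is irreducible. For each large $R$ we move the volume of $B(o,R)$ into a fixed compact set. This gives a form $\theta=\omega+dd^c\varphi\ge0$ with $0\le\varphi\le CR^2\log R$, and with $\theta\ge cV(R)^{1/m}\omega$ on that set. A current $T$ of dimension $s$ therefore has $\int\theta^s\wedge T\ge cV(R)^{s/m}$. The Li-Yau-Hamilton estimate bounds the same mass from above by the density of $T$. The factor $\log R$ is absorbed by passing from the scale $R$ to a fixed power of $R$. For $s<m$, the two bounds are compatible only if the volume growth is Euclidean.

Several ingredients have earlier sources.

- The monotonicity formula is Ni's [N2]. Heat kernel versions of Nevanlinna's first main theorem appear in the work of Atsuji [A].
- The heat deformation of plurisubharmonic functions, and its strong maximum principle, are due to Ni and Tam [NT].
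- Concentration of Monge-Ampère mass goes back to Demailly [D1]. We carry it out with Bedford-Taylor envelopes [BT].
- Chen and Zhu [CZ] compared Monge-Ampère masses with volumes of balls on these manifolds. See [DPS] for recent work in that direction.

The recent proof of Yau's uniformization conjecture [O] is not used.

The first main theorem and the Bézout inequality are proved in Section 1. Section 2 constructs the forms $\theta$. Section 3 contains the splitting theorem, and Section 4 deduces Stoll's theorem.

## §1 A first main theorem for the heat kernel

Let $\omega$ be the Kähler form and put $dd^c=\frac i2\partial\bar\partial$. Let $\Delta=\operatorname{tr}_\omega dd^c$, which is one quarter of the Laplace-Beltrami operator. On $\mathbb C^m$ we then have $dd^c|z|^2=\omega$, and $dd^c\log|f|^2=\pi[Z(f)]$.

Let $H(x,y,t)$ be the heat kernel of $\partial_t-\Delta$. We abbreviate $H=H(o,\cdot,t)$ and $r=d(o,\cdot)$. The Ricci curvature is nonnegative, so by [LY, SC, CY]
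$$\frac{e^{-Cr^2/t}}{C\,V(\sqrt t)}\le H,\qquad H+\sqrt t\,|\nabla H|+t|\partial_tH|\le\frac{C\,e^{-r^2/(Ct)}}{V(\sqrt t)},\tag{1.1}$$
$$H\ge(\pi t)^{-m}e^{-r^2/t}.\tag{1.2}$$
Nonnegative solutions of the heat equation satisfy the Harnack inequality [LY]
$$u(x,t)\le u(x',t')\,(t'/t)^m\,e^{d(x,x')^2/(t'-t)},\qquad 0<t<t'.\tag{1.3}$$
The matrix Li-Yau-Hamilton estimate [CN] states that $dd^c\log H+\omega/t\ge0$. In particular,
$$A:=dd^cH+\frac Ht\,\omega\ge0.\tag{1.4}$$
Since $\operatorname{tr}A=\partial_tH+mH/t$, the form $t\,dd^cH$ also obeys the upper bound in (1.1).

Let $T$ be a closed positive current of bidimension $(s,s)$, and put $p=m-s$. Its trace measure is $\sigma_T=T\wedge\omega^s/s!$. We call $T$ *tempered* if $\sigma_T(B(o,r))$ grows at most polynomially. For $\varphi\ge0$ set
$$m_T(\varphi,t)=(\pi t)^p\int_M\varphi H\,d\sigma_T,\qquad \Theta_T(t)=m_T(1,t).$$

**Theorem 1.1.** *Let $T$ be tempered.*

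*(i) The function $\Theta_T$ is nondecreasing.*

*(ii) Let $s\ge1$. Let $\varphi\ge0$ be smooth, with $\varphi$ and $|\nabla\varphi|$ of polynomial growth. Suppose that $\theta=a\omega+dd^c\varphi\ge0$ for a constant $a\ge0$. Then $\theta\wedge T$ is tempered, and for $0<t_1<t_2$,*
$$\Theta_{\theta\wedge T}(t_1)\,\log\frac{t_2}{t_1}\le\pi\Big(a\,s\,t_2\,\Theta_T(t_2)+m_T(\varphi,t_2)\Big).\tag{1.5}$$

Part (i) is Ni's formula [N2, Theorem 2.1], stated for currents.

*Proof.* Put $S=T\wedge\omega^{s-1}/(s-1)!$, with $S=0$ if $s=0$. For a real $(1,1)$-form $\alpha$, write $\alpha\wedge S=\langle\alpha,P\rangle\,\sigma_T$. Then $\langle\omega,P\rangle=s$.

If $\xi\ge0$ has rank one and trace one, then
$$(1-\langle\xi,P\rangle)\,\sigma_T=T\wedge(\omega-\xi)^s/s!\ge0.$$
Hence $\langle\alpha,P\rangle\le\operatorname{tr}\alpha$ for every $\alpha\ge0$. Applied to (1.4), this gives
$$t^p\langle dd^cH,P\rangle\le\partial_t(t^pH)\qquad\sigma_T\text{-a.e.}\tag{1.6}$$

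Let $\chi$ be a smooth cut-off function, equal to $1$ on $B(o,r)$ and supported in $B(o,r+2)$, with $|\nabla\chi|\le1$. Since $S$ is closed,
$$\int\chi\,dd^c\varphi\wedge S=-\int d\chi\wedge d^c\varphi\wedge S.$$
It follows that $\theta\wedge T$ is tempered. Using the same cut-offs and the Gaussian bounds, we may integrate by parts twice. By (1.6) and $\varphi\ge0$,
$$(\pi t)^p\int H\,dd^c\varphi\wedge S=(\pi t)^p\int\varphi\,\langle dd^cH,P\rangle\,d\sigma_T\le\frac d{dt}m_T(\varphi,t).$$
Taking $\varphi=1$ proves (i). For general $\varphi$, we have $\sigma_{\theta\wedge T}=\theta\wedge S$, so
$$\frac{\Theta_{\theta\wedge T}(t)}{\pi t}\le a\,s\,\Theta_T(t)+\frac d{dt}m_T(\varphi,t).$$
Integrate over $[t_1,t_2]$. Then (1.5) follows from (i), applied to $T$ and to $\theta\wedge T$, and from $m_T(\varphi,t_1)\ge0$. ∎

By (1.1) and volume doubling, summed over dyadic annuli, $T$ has finite density if and only if $\sup_{t\ge1}\Theta_T(t)<\infty$. In that case $T$ is tempered, and we define
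$$\nu(T)=\lim_{t\to\infty}\Theta_T(t).$$
We write $\nu(X)$ for $\nu([X])$. The following properties will be used.

(a) $\nu(T)$ does not depend on $o$. This follows from (1.3) with $t'=(1+\delta)t$, letting $t\to\infty$ and then $\delta\to0$.

(b) $\nu(X)\ge1$ for a nonempty subvariety $X$. Take $o$ to be a regular point of $X$, and use (1.2) as $t\to0$ together with monotonicity.

(c) If $T$ is a positive measure, then $T(M)\le\nu(T)$. This follows from (1.2) as $t\to\infty$.

(d) $\Theta_T$ is unchanged when $T$ is lifted to a covering space, or pulled back to a product $M\times M'$. In the first case the heat kernel of $M$ is the sum of the lifted kernel over a fiber. In the second case the heat kernel is a product, and that of $M'$ has integral one.

Let $\mathcal O_d(M)$, for $d>0$, be the space of holomorphic functions with $|f|\le C(1+r)^d$.

**Theorem 1.2.** *(i) Let $T$ have finite density and dimension $s\ge1$. If $F=(f_1,\dots,f_N)$ with $f_j\in\mathcal O_d(M)$, then for every $\delta>0$,*
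$$\nu\big(dd^c\log(\delta+|F|^2)\wedge T\big)\le\pi d\,\nu(T).\tag{1.7}$$

*(ii) Let $X$ be irreducible of finite density, and let $f\in\mathcal O_d(M)$ not vanish identically on $X$. If $X\cdot Z(f)=\sum k_jX_j$ is the intersection cycle, then $\sum k_j\,\nu(X_j)\le d\,\nu(X)$.*

*(iii) The common zero set $Z$ of any subset of $\mathcal O_d(M)$ has finitely many irreducible components $Z_j$. They have finite density, and*
$$\sum_j d^{-\operatorname{codim}Z_j}\,\nu(Z_j)\le1.\tag{1.8}$$

On $\mathbb C^m$, equality holds in (ii) for a generic polynomial of degree $d$. For $X=M$, part (ii) contains the sharp vanishing order estimate of [N1].

*Proof.* (i) Put $\varphi=\log(1+|F|^2/\delta)$. Its gradient has polynomial growth, by the Cheng-Yau gradient estimate for the harmonic functions $f_j$. For $t\ge1$,
$$\varphi\le d\log t+2d\log(1+r/\sqrt t)+C_\delta .$$
By (1.1) and finite density, the last two terms contribute a bounded amount to $m_T(\varphi,t)$. Hence
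$$m_T(\varphi,t)\le d\,\nu(T)\log t+C.$$
Apply (1.5) with $a=0$ and let $t_2\to\infty$. This gives $\Theta_{dd^c\varphi\wedge T}(t_1)\le\pi d\,\nu(T)$ for every $t_1$.

(ii) We may assume that $\dim X\ge1$. By the Poincaré-Lelong formula on $X$, the currents $dd^c\log(\delta+|f|^2)\wedge[X]$ converge weakly to $\pi\sum k_j[X_j]$ as $\delta\to0$. For fixed $t$, the quantity $\Theta_T(t)$ is lower semicontinuous under weak convergence of $T$. So (ii) follows from (i) and monotonicity. By (b), the sum is finite.

(iii) We keep a finite list of irreducible varieties whose union contains $Z$ and which satisfies (1.8). Start with $M$ itself, for which $\nu=1$. If a member $X$ is not contained in $Z$, choose a defining function $f$ that is not identically zero on $X$. Replace $X$ by the components of $X\cap Z(f)$. By (ii), the new list has the same two properties. Dimensions drop at each replacement, so the process ends. The union of the final list is $Z$. ∎

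## §2 Concentration of Monge-Ampère mass

We call $M$ *irreducible* if $T^{1,0}M$ has no parallel complex subbundle other than $0$ and itself. This includes every $M$ of dimension one.

**Theorem 2.1.** *Let $M$ be irreducible and let $K\subset M$ be compact. There are constants $c,C,R_0>0$ with the following property. For each $R\ge R_0$ there is a smooth function $\varphi$, with bounded gradient, such that*
$$0\le\varphi\le CR^2\log R,\qquad \omega+dd^c\varphi\ge0\ \text{ on } M,$$
$$\omega+dd^c\varphi\ge c\,V(R)^{1/m}\,\omega\ \text{ on } K.$$

If $M$ is compact, we take $\varphi=0$. So assume that $M$ is noncompact. In this section, constants may depend on $M$, $o$ and $K$, but not on $R$ or on the parameter $L$ introduced below.

Let $\Delta_L$ be minus one quarter of the Hodge Laplacian on real $(1,1)$-forms. In a unitary frame that diagonalizes $\eta$, with eigenvalues $\lambda_j$, the Bochner formula reads
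$$(\Delta_L\eta)_{i\bar i}=(\Delta\eta)_{i\bar i}+\sum_jR_{i\bar ij\bar j}(\lambda_j-\lambda_i).\tag{2.1}$$
Let $\mathbf H(x,y,t)$ be the heat kernel of $\Delta_L$. The first lemma is a kernel version of the maximum principles in [H] and [NT].

**Lemma 2.1.** *If $\eta_0\ge0$ is a nonzero $(1,1)$-form at $y$, then $\mathbf H(x,y,t)\eta_0$ is positive definite for all $x$ and all $t>0$. Its trace is $H(x,y,t)\operatorname{tr}\eta_0$.*

*Proof.* By (2.1) and Hamilton's maximum principle [H], the Dirichlet heat flow on a smooth bounded domain preserves semipositivity. The Hodge Laplacian of a complete manifold is nonnegative and essentially self-adjoint. Hence the Dirichlet semigroups of an exhaustion converge strongly to $e^{t\Delta_L}$. It follows that $\eta(x,t)=\mathbf H(x,y,t)\eta_0\ge0$. The formula for the trace holds because contraction with $\omega$ commutes with the Laplacian.

Let $\Lambda_k$ be the sum of the $k$ smallest eigenvalues of $\eta$. At a given point, extend an eigenframe by radial parallel transport. Then $\sum_{i\le k}\eta_{i\bar i}$ touches $\Lambda_k$ from above, and at that point
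$$(\partial_t-\Delta)\sum_{i\le k}\eta_{i\bar i}=\sum_{i\le k<j}R_{i\bar ij\bar j}(\lambda_j-\lambda_i)\ge0.$$
So $\Lambda_k\ge0$ is a viscosity supersolution of the heat equation. If it vanishes at one point, it vanishes on all of $M$ at that time and at all earlier positive times.

Suppose that $\eta$ is degenerate somewhere. Let $k$ be the largest dimension of its kernel, attained at a time $t_1$. Then $1\le k<m$, because the trace is positive. The kernel is a smooth subbundle of rank $k$ over $M\times(0,t_1]$.

Let $v$ be a smooth local section of the kernel. Differentiating $\eta(v,\cdot)=0$ gives $(\partial_t\eta)(v,\bar v)=0$. It also shows that $(\Delta\eta)(v,\bar v)$ is a positive multiple of $\sum_e\eta(\nabla_ev,\overline{\nabla_ev})$, where $e$ runs over a real orthonormal frame. The curvature term in (2.1) is nonnegative on $v$. The heat equation therefore forces every $\nabla_ev$ to lie in the kernel. So the kernel is parallel, which contradicts irreducibility. ∎

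Fix concentric coordinate balls $E\Subset E'\Subset U$ about $o$, with $E$ closed. We take $U$ relatively compact in a chart on which $\omega$ has a potential. For $L>0$ define the envelope
$$\psi=\Big(\sup\{v:\ v\text{ is }\omega\text{-plurisubharmonic on }M,\ v\le L,\ v|_E\le0\}\Big)^*,$$
where the star denotes upper semicontinuous regularization. Then $\psi$ is $\omega$-plurisubharmonic, $0\le\psi\le L$, and $\psi=0$ in the interior of $E$. Put $\theta=\omega+dd^c\psi$.

The curvature assumption makes this a compactly supported problem. The complex Hessian comparison theorem [LW], [CN, Corollary 1.1] says that $-d(\cdot,y)^2$ is $\omega$-plurisubharmonic for every $y$. Let $\rho=\sqrt L+\operatorname{diam}E$. The continuous function
$$L-\operatorname{dist}\big(\cdot,M\setminus B(o,\rho)\big)^2=\sup_{y\notin B(o,\rho)}\big(L-d(\cdot,y)^2\big)$$
is then one of the competitors $v$. Hence
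$$\psi=L\quad\text{outside }B(o,\rho).\tag{2.2}$$

**Lemma 2.2.** $\operatorname{Vol}\{\psi<L\}\le C\big(1+\sigma_\theta(U)\big)^m$.

*Proof.* We use four standard facts about bounded $\omega$-plurisubharmonic functions [BT, GZ].

1. By balayage, $\theta^m=0$ on the open set $\{\psi<L\}\setminus E$.
2. On $\{\psi=L\}$ we have $\theta^m\le\omega^m$. This is the inequality $(\omega+dd^c\max(u,v))^m\ge1_{\{u\ge v\}}(\omega+dd^cu)^m$, with $u=\psi$ and $v=L$.
3. By (2.2) and Stokes' theorem, $\theta^m$ and $\omega^m$ have the same mass on $B(o,\rho+1)$.
4. By the Chern-Levine-Nirenberg inequality, $\int_E\theta^m\le C(1+\sup_{E'}\psi)^m$.

Together they give
$$\int_{\{\psi<L\}}\omega^m\le\int_E\theta^m\le C\big(1+\sup_{E'}\psi\big)^m.\tag{2.3}$$

It remains to bound $\sup_{E'}\psi$. Put $h=\sigma_\theta(U)$. On $U$ write $\psi=w+G$, where $w$ is harmonic and $G$ is the Green potential with $\Delta G=\Delta\psi=\sigma_\theta-m$. Then $G\le C$ and $\int_U|G|\le C(1+h)$.

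Since $\psi\ge0$, we have $w\ge-C$. Since $w=-G$ almost everywhere on $E$, we have $\inf_Ew\le C(1+h)$. The elliptic Harnack inequality gives $\sup_{E'}w\le C(1+h)$. So $\sup_{E'}\psi\le C(1+h)$, and the lemma follows from (2.3). ∎

Let $\psi_t=e^{t\Delta}\psi$ and $\theta_t=\omega+dd^c\psi_t$. The heat semigroups commute with $dd^c$ on compactly supported data such as $\psi-L$, and they fix $\omega$. Write $\theta=\eta\,\sigma_\theta$, with $\eta\ge0$ and $\operatorname{tr}\eta=1$. Then
$$\theta_t(x)=\int_M\mathbf H(x,y,t)\,\eta(y)\,d\sigma_\theta(y)\ge0.\tag{2.4}$$

**Lemma 2.3.** *There is a constant $C_1$ such that, if $R\ge2$ and $L=C_1R^2\log R$, then $\psi<L$ almost everywhere in $B(o,R)$.*

*Proof.* The function $u=L-\psi_t$ is a nonnegative solution of the heat equation, and
$$\partial_tu=m-\operatorname{tr}\theta_t\le m.$$
Suppose that $\{\psi=L\}\cap B(o,R)$ has positive measure, and let $x\in B(o,R)$ be a density point of this set. Then $u(x,t)\to0$ as $t\to0$, so $u(x,t)\le mt$. By (1.3),
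$$u(o,R^2)\le C\,u(x,2R^2)\le CR^2.$$

The function $g(t)=t\operatorname{tr}\theta_t(o)=\Theta_\theta(t)/\pi$ is nondecreasing, by Theorem 1.1(i). Therefore
$$g(R^2)\log2\le\int_{R^2}^{2R^2}\operatorname{tr}\theta_t(o)\,dt=u(o,R^2)-u(o,2R^2)+mR^2\le CR^2.$$

Fix $t_0\in(0,1)$ with $\int_EH(o,y,t_0)\,dy\ge\frac12$. Since $\psi=0$ almost everywhere on $E$,
$$\frac L2\le u(o,t_0)\le u(o,R^2)+\int_{t_0}^{R^2}g(t)\,\frac{dt}t\le CR^2\Big(1+\log\frac{R^2}{t_0}\Big).$$
This is impossible if $C_1$ is large enough. ∎

*Proof of Theorem 2.1.* Take $L=C_1R^2\log R$. Lemmas 2.2 and 2.3 give
$$V(R)\le C\big(1+\sigma_\theta(U)\big)^m.$$
A complete noncompact manifold with nonnegative Ricci curvature has infinite volume. So $\sigma_\theta(U)\ge cV(R)^{1/m}$ for large $R$.

By Lemma 2.1 and compactness, $\mathbf H(x,y,1)\eta\ge c\,\omega$ for all $x\in K$, all $y\in\overline U$, and all $\eta\ge0$ of trace one. By (2.4),
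$$\theta_1\ge c\,\sigma_\theta(U)\,\omega\ge c'\,V(R)^{1/m}\,\omega\quad\text{on }K.$$
Take $\varphi=\psi_1$. It lies between $0$ and $L$, and its gradient is bounded by the estimate (1.1) at arbitrary base points. ∎

## §3 Splitting along currents of finite density

In this section $M$ is simply connected. By de Rham's theorem,
$$M=M_1\times\dots\times M_k,\qquad\omega=\omega_1+\dots+\omega_k,$$
with each $M_i$ irreducible. Here the flat factor is written as a product of copies of $\mathbb C$. Let $m_i=\dim M_i$, and let $V_i(r)$ be the volume of the ball of radius $r$ about the $i$-th component of $o$. Let $M_e$ be the product of the factors with Euclidean volume growth, and $M_c$ the product of the others.

**Theorem 3.1.** *Every closed positive current $T$ of finite density on $M$ is the pull-back of a closed positive current on $M_e$.*

For a multi-index $a=(a_1,\dots,a_k)$ with $0\le a_j\le m_j$ and $\sum a_j=s$, put $\omega^a=\omega_1^{a_1}\wedge\dots\wedge\omega_k^{a_k}$.

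**Lemma 3.1.** *Fix $i$. If $T\wedge\omega^a=0$ for all $a$ with $a_i<m_i$, then $T$ is pulled back from $\prod_{j\ne i}M_j$.*

*Proof.* Use product coordinates, and let $T_{IJ}$ be the coefficient of $dz_I\wedge d\bar z_J$ in $T$, where $|I|=|J|=p$. The hypothesis gives $T_{II}=0$ whenever $I$ contains a coordinate of $M_i$.

For any weights $\lambda_1,\dots,\lambda_m>0$, positivity implies [D2, III.1.14]
$$\lambda_I\lambda_J|T_{IJ}|\le2^p\sum_{N}\lambda_N^2\,T_{NN},\qquad \lambda_I=\prod_{l\in I}\lambda_l .$$
Let the weights of the coordinates of $M_i$ tend to infinity, and keep the others equal to $1$. The right side does not change. So $T_{IJ}=0$ whenever $I$ or $J$ contains a coordinate of $M_i$.

The equation $dT=0$ now shows that the remaining coefficients do not depend on those coordinates. Since $M_i$ is connected, the lemma follows. ∎

*Proof of Theorem 3.1.* We may assume that $T\ne0$. Remove, one after another, the factors to which Lemma 3.1 applies. By property (d), the density is unchanged. If no factor remains, there is nothing to prove. Otherwise we may assume that
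$$\text{for each } i \text{ there is a multi-index } a \text{ with } a_i<m_i \text{ and } T\wedge\omega^a\ne0,\tag{3.1}$$
and we must show that every factor has Euclidean volume growth.

Let $b_i$ be the volume of the unit ball of $\mathbb C^{m_i}$, and put
$$D_i(r)=\frac{b_i\,r^{2m_i}}{V_i(r)},\qquad D(r)=\prod_iD_i(r).$$
By the Bishop-Gromov theorem, each $D_i$ is nondecreasing and at least $1$. Also $D(r)\le Cr^{2m}$ for $r\ge1$. Our goal is to prove that $D$ is bounded.

Choose a compact set $K=\prod K_i$ on which each nonzero measure $T\wedge\omega^a$ has positive mass. Since $V(r)\le\prod V_i(r)$, the lower bound in (1.1) gives, for any positive measure $\mu$ and all $r\ge1$,
$$\Theta_\mu(r^2)\ge c\,D(r)\,\mu(K).\tag{3.2}$$
If $s=0$, take $\mu=T$ and the proof is complete. Assume from now on that $s\ge1$.

For large $R$, apply Theorem 2.1 to each pair $(M_i,K_i)$, and let $\varphi$ be the sum of the resulting functions. Then $0\le\varphi\le CR^2\log R$ and $\theta=\omega+dd^c\varphi\ge0$. Moreover,
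$$\theta\ge c\sum_jV_j(R)^{1/m_j}\,\omega_j\quad\text{on }K.$$

*Lower bound.* Fix $i$, and take $a$ as in (3.1). Then
$$\int_K\theta^s\wedge T\ge c\prod_jV_j(R)^{a_j/m_j}\ge c'R^{2s}\prod_jD_j(R)^{-a_j/m_j}\ge c'R^{2s}\,\frac{D_i(R)^{1/m_i}}{D(R)}.$$
The number $D^{1/m}$ is a weighted geometric mean of the numbers $D_i^{1/m_i}$. Choosing the best $i$ therefore gives
$$\int_K\theta^s\wedge T\ge c\,R^{2s}\,D(R)^{-(1-1/m)}.\tag{3.3}$$

*Upper bound.* Put $t_j=R^{\,2-j/(ms)}$ for $0\le j\le s$, so that $\log(t_j/t_{j+1})=(\log R)/(ms)$. Apply (1.5) to $\theta^j\wedge T$ on the interval $[t_{j+1},t_j]$. The factors $\log R$ on the two sides cancel, and we get
$$\Theta_{\theta^{j+1}\wedge T}(t_{j+1})\le CR^2\,\Theta_{\theta^j\wedge T}(t_j).$$
After $s$ steps,
$$\Theta_{\theta^s\wedge T}\big(R^{2-1/m}\big)\le CR^{2s}\,\nu(T).\tag{3.4}$$

*Conclusion.* Combine (3.2), for $\mu=\theta^s\wedge T$, with (3.3) and (3.4). For all large $R$,
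$$D\big(R^{1-\frac1{2m}}\big)\le C\,D(R)^{1-\frac1m}.\tag{3.5}$$
Put $f(x)=\log D(e^x)$, $q=1-\frac1m$ and $\lambda=1-\frac1{2m}$. Then $f(\lambda x)\le C+qf(x)$ and $0\le f(x)\le Cx$ for large $x$. Iterating $n$ times gives
$$f(x)\le mC+q^nf(\lambda^{-n}x)\le mC+C\,(q/\lambda)^n\,x.$$
Since $q<\lambda$, letting $n\to\infty$ shows that $f(x)\le mC$. Thus $D$ is bounded. ∎

**Corollary 3.1.** *Let $M$ be simply connected, with positive bisectional curvature at one point. The following are equivalent.*

1. *$M$ has Euclidean volume growth.*
2. *$M$ contains a nonempty subvariety of positive codimension and finite density.*
3. *For some $p\ge1$, $M$ carries a nonzero closed positive $(p,p)$-current of finite density.*

*Proof.* Under (1), a point has finite density, so (2) holds. Clearly (2) implies (3). The curvature assumption makes $M$ irreducible. If (1) fails, then $M_e$ is a point, and Theorem 3.1 rules out (3). ∎

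The theorem also applies to powers of the Ricci form. The case $p=1$ of the next statement is part of Ni's conjecture relating curvature decay and volume growth [N1, L1].

**Corollary 3.2.** *Let $M$ be simply connected, with Ricci form $\rho$ positive at one point. Suppose that for some $1\le p\le m$ and all $r\ge1$,*
$$\frac1{V(r)}\int_{B(o,r)}\rho^p\wedge\omega^{m-p}\le\frac C{r^{2p}}.$$
*Then $M$ has Euclidean volume growth.*

*Proof.* The closed positive form $\rho^p$ has finite density, so it is pulled back from $M_e$. It is strictly positive at one point. Hence $M_c$ is a point. ∎

## §4 Stoll's theorem

We use two published results.

- **Liu** [L2, L3]. A complete Kähler manifold with nonnegative bisectional curvature and Euclidean volume growth admits a proper holomorphic embedding $F$ into some $\mathbb C^N$ whose components have polynomial growth. In fact $F$ can be chosen to be a biholomorphism onto $\mathbb C^N$.
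- **Stoll** [St]. A pure-dimensional analytic subset of $\mathbb C^N$ with finite Fubini-Study volume is algebraic. Its degree equals that volume, when lines are normalized to have area one.

**Theorem 4.1.** *Let $M$ be a complete Kähler manifold with nonnegative holomorphic bisectional curvature, and let $X\subset M$ be an analytic subset of pure dimension. Let $\widetilde X$ be its preimage in the universal cover $\widetilde M=M_e\times M_c$. The following are equivalent.*

1. *$X$ has finite density.*
2. *$\widetilde X=Y\times M_c$, where $Y\subset M_e$ and $F(Y)$ is algebraic, for an embedding $F$ of $M_e$ as in Liu's theorem.*
3. *$\widetilde X$ is the common zero set of finitely many holomorphic functions of polynomial growth on $\widetilde M$.*

*If these hold and the components of $F$ lie in $\mathcal O_d(M_e)$, then*
$$\deg F(Y)\le d^{\,\dim Y}\,\nu(X).\tag{4.1}$$

*Proof.* By property (d), we may assume that $M$ is simply connected.

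Assume (1). By Theorem 3.1, the current $[X]$ is pulled back from $M_e$. So $X=Y\times M_c$, where $Y$ is analytic of some pure dimension $l$, and $\nu(Y)=\nu(X)$ by (d). Consider the measure
$$\mu=\big(dd^c\log(1+|F|^2)\big)^l\wedge[Y].$$
Applying (1.7) $l$ times, and then property (c), we obtain
$$\mu(M_e)\le\nu(\mu)\le(\pi d)^l\,\nu(X).$$
The left side is $\pi^l$ times the Fubini-Study volume of the analytic set $F(Y)\subset\mathbb C^N$. Stoll's theorem now gives (2) and (4.1).

Assume (2). Compose a finite set of defining polynomials of $F(Y)$ with $F$ and with the projection onto $M_e$. The resulting functions have polynomial growth and cut out $X$. This is (3).

Finally, (3) implies (1) by Theorem 1.2(iii). ∎

**Corollary 4.1.** *Let $M$ be simply connected, and let $X_1$ and $X_2$ have finite density. Then $X_1\cap X_2$ has finitely many irreducible components, and each has finite density.*

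*Proof.* Apply Theorem 4.1 to $X_1$ and $X_2$, and then apply Theorem 1.2(iii) to all their defining functions together. ∎

**Remark 4.1.** The passage to the universal cover cannot be avoided, even for divisors. Let $M$ be the flat quotient of $\mathbb C^2$ by
$$(z,w)\mapsto(e^{i\alpha}z,\,w+1),\qquad \alpha/\pi\ \text{irrational}.$$
The divisor $\{z=0\}$ has $\nu=1$. A holomorphic function of polynomial growth on $M$ lifts to an invariant polynomial $\sum z^kp_k(w)$, so $e^{ik\alpha}p_k(w+1)=p_k(w)$ for each $k$. This forces the polynomial to be constant.

The map $(ze^{-i\alpha w},e^{2\pi iw})$ identifies $M$ with $\mathbb C\times\mathbb C^*$, so $H^1(M,\mathcal O^*)=0$. Hence this cohomological hypothesis, which is the one in [N2, Theorem 4.1], does not suffice to place the defining function on $M$ itself. That theorem is not used in the proofs above.

## References

[A] A. Atsuji, *A second main theorem of Nevanlinna theory for meromorphic functions on complete Kähler manifolds*, J. Math. Soc. Japan 60 (2008).

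[BT] E. Bedford and B. A. Taylor, *A new capacity for plurisubharmonic functions*, Acta Math. 149 (1982).

[CN] H.-D. Cao and L. Ni, *Matrix Li-Yau-Hamilton estimates for the heat equation on Kähler manifolds*, Math. Ann. 331 (2005).

[CY] J. Cheeger and S.-T. Yau, *A lower bound for the heat kernel*, Comm. Pure Appl. Math. 34 (1981).

[CZ] B.-L. Chen and X.-P. Zhu, *Volume growth and curvature decay of positively curved Kähler manifolds*, Pure Appl. Math. Q. 1 (2005).

[D1] J.-P. Demailly, *A numerical criterion for very ample line bundles*, J. Differential Geom. 37 (1993).

[D2] J.-P. Demailly, *Complex Analytic and Differential Geometry*, online book.

[DPS] V. Datar, V. P. Pingali and H. Seshadri, *Positive bisectional curvature, Ricci mass, and the fundamental group*, arXiv:2610.09989.

[GK] P. Griffiths and J. King, *Nevanlinna theory and holomorphic mappings between algebraic varieties*, Acta Math. 130 (1973).

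[GZ] V. Guedj and A. Zeriahi, *Degenerate Complex Monge-Ampère Equations*, EMS, 2017.

[H] R. Hamilton, *Four-manifolds with positive curvature operator*, J. Differential Geom. 24 (1986).

[L1] G. Liu, *On the volume growth of Kähler manifolds with nonnegative bisectional curvature*, J. Differential Geom. 102 (2016).

[L2] G. Liu, *Gromov-Hausdorff limits of Kähler manifolds and the finite generation conjecture*, Ann. of Math. 184 (2016).

[L3] G. Liu, *On Yau's uniformization conjecture*, Camb. J. Math. 7 (2019).

[LW] P. Li and J. Wang, *Comparison theorem for Kähler manifolds and positivity of spectrum*, J. Differential Geom. 69 (2005).

[LY] P. Li and S.-T. Yau, *On the parabolic kernel of the Schrödinger operator*, Acta Math. 156 (1986).

[N1] L. Ni, *A monotonicity formula on complete Kähler manifolds with nonnegative bisectional curvature*, J. Amer. Math. Soc. 17 (2004).

[N2] L. Ni, *A new matrix Li-Yau-Hamilton estimate for Kähler-Ricci flow*, arXiv:math/0502495.

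[NN] L. Ni and Y. Niu, *Sharp differential estimates of Li-Yau-Hamilton type for positive $(p,p)$-forms on Kähler manifolds*, Comm. Pure Appl. Math. 64 (2011).

[NT] L. Ni and L.-F. Tam, *Plurisubharmonic functions and the structure of complete Kähler manifolds with nonnegative curvature*, J. Differential Geom. 64 (2003).

[O] OpenAI, *Uniformization of complete Kähler manifolds with positive bisectional curvature*, preprint, 2026, github.com/openai/math.

[SC] L. Saloff-Coste, *Uniformly elliptic operators on Riemannian manifolds*, J. Differential Geom. 36 (1992).

[Sk] H. Skoda, *Sous-ensembles analytiques d'ordre fini ou infini dans $\mathbb C^n$*, Bull. Soc. Math. France 100 (1972).

[St] W. Stoll, *The growth of the area of a transcendental analytic set I, II*, Math. Ann. 156 (1964).
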